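\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\words}{\{0,1\}^{*}}
\newcommand{\cantor}{\{0,1\}^{\mathbb{N}}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\uh}{{\upharpoonright}}

\begin{document}

\title{Prefix complexity for enumeration oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bienvenu, G\'acs, Hoyrup, Rojas, and Shen asked whether prefix complexity can be defined relative to an enumeration oracle, whether it then agrees with a priori probability, and what happens when the oracle lists the basic balls around a point of a computable metric space. We answer these questions. For points of metric spaces there is an optimal prefix machine, the coding theorem holds uniformly, and the resulting complexity is the maximum of the usual relativized complexities over all Cauchy names. For arbitrary oracles each of the two notions can exist without the other, and when both exist they can be prescribed separately. In particular, there is a $\Sigma^0_2$ enumeration oracle which is low for prefix complexity and whose random sequences are exactly the $2$-random ones.
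\end{abstract}

\maketitle

\section{Introduction}

Algorithmic information theory has two basic ways to measure the information in a word $x$. The prefix complexity $K(x)$ is the length of a shortest self-delimiting program for $x$. The a priori probability $\m(x)$ is the value at $x$ of a maximal lower semicomputable semimeasure. The coding theorem of Levin, G\'acs, and Chaitin says that
\[
K(x)=-\log\m(x)+O(1).
\]
It underlies many of the sharp results of the subject, such as symmetry of information, and it holds relative to every Turing oracle (see \cite{DH}).

Many natural conditions, however, are not Turing oracles. A continuous function or a noncomputable measure is known only through approximations, and Miller \cite{Miller} showed that there may be no sequence of approximations of least Turing degree. What is canonically attached to such an object is the set of basic open balls containing it, listed in no particular order. A set presented in this way is called an \emph{enumeration oracle}. In the theory of randomness for noncomputable measures \cite{Levin,Gacs,HR,BGHRS}, the conditional a priori probability $\m(x\mid P)$ given a measure $P$ takes the place of conditional complexity. It has not been clear that it measures the length of any program.

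Bienvenu, G\'acs, Hoyrup, Rojas, and Shen \cite[\S10]{BGHRS} posed the problem in three parts.
\begin{enumerate}
\item[(Q1)] Does every enumeration oracle $E$ have a maximal lower semicomputable semimeasure?
\item[(Q2)] Can prefix complexity be defined with oracle $E$? If the maximal semimeasure exists, does the coding theorem hold?
\item[(Q3)] What are the answers when $E$ is the set of basic balls containing a given point of a computable metric space?
\end{enumerate}
The goal of this paper is to answer all three. The answers are positive for points of metric spaces and negative in general.

\subsection{Points versus names}

The usual proof of the coding theorem hands out programs in the order in which requests for them appear. If the condition is a point $a$, this order depends on the Cauchy name used for $a$, and so does the meaning of each program. There are therefore two candidates for the complexity of $x$ given $a$. We may ask for one program which works with every name, or we may let the program depend on the name and take the worst case. We prove that both candidates equal $-\log\m(x\mid a)$ up to a constant which depends on neither $x$ nor $a$ (Theorems~\ref{thm:coding} and~\ref{thm:names}). No compactness or finite dimensionality is assumed.

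The existence of $\m(x\mid a)$ was already known from the work of G\'acs \cite{Gacs} and of Hoyrup and Rojas \cite{HR}. The new point is that it is attained by programs. Our main tool is a Kraft--Chaitin theorem for metric spaces which loses three bits (Theorem~\ref{thm:KC}). The comparison between a point and its names is a quantitative relative of a theorem of Day and Miller \cite{DM}: a sequence is random for a measure if and only if it is random relative to some name of that measure. To prove it we use Rute's probability measure on the names of a point \cite{Rute}.

\subsection{Arbitrary enumeration oracles}

Miller and Soskova \cite{MS} defined Martin-L\"of randomness relative to an enumeration oracle and showed that a universal test need not exist. Goh, Kalimullin, Miller, and Soskova \cite{GKMS} classified enumeration oracles by the existence of universal classes and by related properties. Similar failures occur in higher computability \cite{BGM}. The bare negative answer to (Q1) is close to these results, and we claim little originality for it. They leave open the main part of (Q2), in which the maximal semimeasure is assumed to exist. (A failure of the coding theorem is known for stopping time complexity \cite{APS}. There the gap grows as the condition varies over finite words, so it does not occur at any one oracle.)

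We prove the following.
\begin{enumerate}
\item Whenever $Y\le_T X$, there is an enumeration oracle whose prefix complexity is $K^Y$ and whose a priori probability is $\m^X$ (Theorem~\ref{thm:prescribe}).
\item There are oracles with an optimal prefix machine and no maximal semimeasure, oracles with a maximal semimeasure and no optimal prefix machine, and oracles with neither (Theorem~\ref{thm:existence}).
\item Letting the program depend on the enumeration does not restore the coding theorem (Proposition~\ref{prop:generic}).
\end{enumerate}
By the first item, the Levin--Schnorr theorem also fails for enumeration oracles, as does Nies's theorem \cite{Nies} that lowness for $K$ coincides with lowness for randomness.

\subsection{Outline}

Section~\ref{sec:background} gives the definitions. Section~\ref{sec:coding} proves the Kraft--Chaitin theorem and the coding theorem for points of metric spaces, and Section~\ref{sec:names} relates the complexity given a point to the complexity given its names. Section~\ref{sec:LS} applies these results to randomness for noncomputable measures. Sections~\ref{sec:separate} and~\ref{sec:existence} contain the counterexamples for arbitrary oracles, and can be read directly after Section~\ref{sec:background}. Section~\ref{sec:closing} lists some open questions.

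\section{Enumeration oracles and computable metric spaces}\label{sec:background}

We identify words, rationals, and other finite objects with natural numbers. Logarithms are binary, and $-\log0=\infty$. The cylinder of sequences extending a word $\sigma$ is $[\sigma]$. For a set or function $X$, we write $K^X$, $C^X$, and $\m^X$ for prefix complexity, plain complexity, and a priori probability with Turing oracle $X$. These are defined from fixed universal oracle machines, so the constant in the invariance theorem does not depend on $X$. We use the standard facts about them found in \cite{DH}.

\subsection{Enumeration oracles}

An \emph{enumeration operator} is a c.e.\ set $\Gamma$ of pairs $(n,D)$ with $D$ finite. It acts on sets by
\[
\Gamma(E)=\{n:(n,D)\in\Gamma\text{ for some }D\subseteq E\}.
\]
This action is monotone, and each element of $\Gamma(E)$ is produced by a finite subset of $E$. We write $A\le_e E$ if $A=\Gamma(E)$ for some $\Gamma$. Put $\chi_X=X\oplus(\N\smallsetminus X)$. Then $A\le_e\chi_X$ if and only if $A$ is $X$-c.e., so Turing oracles are a special case of what follows.

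\begin{defn}
A \emph{semimeasure} is a function $\nu\colon\words\to[0,1]$ with $\sum_x\nu(x)\le1$. For any nonnegative function $\nu$ let
\[
L(\nu)=\{(x,q):q\in\Q,\ 0<q<\nu(x)\}.
\]
An \emph{$E$-semimeasure} is a semimeasure $\nu$ with $L(\nu)\le_e E$. It is \emph{maximal} if every $E$-semimeasure is bounded by a constant multiple of it. When a maximal one exists, we call it $\m^{\langle E\rangle}$.
\end{defn}

\begin{defn}
A set $M$ of pairs of words is a \emph{prefix machine} if distinct pairs in $M$ have incomparable first components. It is a \emph{plain machine} if distinct pairs have distinct first components. In both cases let
\[
K_M(x)=\min\{|p|:(p,x)\in M\}.
\]
An \emph{$E$-machine} is a prefix machine $M\le_e E$. It is \emph{optimal} if $K_M\le K_N+O(1)$ for every $E$-machine $N$. When an optimal one exists, we call its complexity $K^{\langle E\rangle}$.
\end{defn}

If $N$ is an $E$-machine, then $2^{-K_N}$ is an $E$-semimeasure by Kraft's inequality. The issue in (Q2) is the converse passage from semimeasures to machines.

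\begin{defn}[Miller and Soskova \cite{MS}, for the fair-coin measure]
Let $P$ be a probability measure on $\cantor$. An \emph{$E$-test for $P$} is a sequence of sets $V_k=\bigcup\{[\sigma]:(k,\sigma)\in W\}$ such that $W\le_e E$ and $P(V_k)\le2^{-k}$. A sequence $Z$ is \emph{$\langle E\rangle$-random for $P$} if $Z\notin\bigcap_kV_k$ for every such test. When $P$ is not mentioned, it is the fair-coin measure.
\end{defn}

We will need the following well-known fact.

\begin{lem}\label{lem:jump}
For every $X$ and every computable $f\colon\N\to\N$, there are infinitely many $x$ with $K^X(x)>f(K^{X'}(x))$.
\end{lem}

\begin{proof}
We may assume that $f$ is increasing. Let $x_n$ be the first word with $K^X(x_n)>f(2n)$. The sequence $(x_n)$ is computable from $X'$, so $K^{X'}(x_n)\le2n$ for all large $n$.
\end{proof}

\subsection{Computable metric spaces}

A \emph{computable metric space} is a metric space $(\A,d)$ with a dense sequence $(c_n)$ such that $d(c_i,c_j)$ is computable from $i$ and $j$. Let $(B_i)$ be the standard list of \emph{basic balls}, the open balls with center some $c_n$ and positive rational radius. A sequence of sets $U_n\subseteq\A$ is \emph{effectively open} if $U_n=\bigcup\{B_i:(n,i)\in W\}$ for a c.e.\ set $W$. A \emph{Cauchy name} of $a\in\A$ is a function $h\in\N^\N$ with $d(a,c_{h(i)})\le2^{-i}$ for all $i$. The enumeration oracle of $a$ is
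\[
E_a=\{i:a\in B_i\}.
\]
One algorithm enumerates $E_a$ from any Cauchy name of $a$. The enumeration degrees of the sets $E_a$ are Miller's \emph{continuous degrees} \cite{Miller}.

A real function on $\A$ is \emph{computable} if its values can be approximated to any given precision from any Cauchy name of the argument. The functions $d(\cdot,c_n)$ are computable, and the set $\{a:f(a)>g(a)\}$ is effectively open uniformly in the computable functions $f$ and $g$. A function $f\colon\A\times\words\to[0,\infty]$ is \emph{lower semicomputable} if the sets $\{a:f(a,x)>q\}$ are effectively open uniformly in $x$ and $q\in\Q$. These functions can be listed effectively.

\begin{lem}\label{lem:sections}
A set $A$ satisfies $A\le_e E_a$ if and only if $A=\{n:a\in U_n\}$ for an effectively open sequence $(U_n)$. Consequently, a semimeasure $\nu$ is an $E_a$-semimeasure if and only if $\nu=f(a,\cdot)$ for some lower semicomputable $f$.
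\end{lem}

\begin{proof}
If $A=\Gamma(E_a)$, take $U_n=\bigcup_{(n,D)\in\Gamma}\bigcap_{i\in D}B_i$. Finite intersections of basic balls are uniformly effectively open. The converse is immediate. For the second claim, apply the first to $L(\nu)$ and put $f(b,x)=\sup\{q:b\in U_{(x,q)}\}$, with $\sup\varnothing=0$.
\end{proof}

Note that $f(b,\cdot)$ need not be a semimeasure when $b\ne a$. We write $\m(x\mid a)$ for a lower semicomputable function which is a semimeasure at \emph{every} point, and which is maximal, up to a constant factor, among such functions.

\begin{defn}
A \emph{uniform prefix machine} on $\A$ is a family $(M_a)_{a\in\A}$ of prefix machines such that the sets $\{a:(p,x)\in M_a\}$ are effectively open uniformly in $p$ and $x$. \emph{Uniform plain machines} are defined in the same way.
\end{defn}

Thus a uniform machine may read any name of $a$, but whether a program halts, and what it prints, depend only on $a$.

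\section{The coding theorem for points of a metric space}\label{sec:coding}

Fix a computable metric space $\A$. This section proves the following answer to (Q3).

\begin{thm}\label{thm:coding}
There is a uniform prefix machine $(M_a)$ on $\A$ whose complexity $K(x\mid a):=K_{M_a}(x)$ has the following properties.
\begin{enumerate}
\item For every lower semicomputable $f$ there is a constant $c$ such that
\[
K(x\mid a)\le-\log f(a,x)+c
\]
for all $x$ and all $a$ with $\sum_yf(a,y)\le1$.
\item For every $a$, the machine $M_a$ is an optimal $E_a$-machine and $2^{-K(\cdot\mid a)}$ is a maximal $E_a$-semimeasure.
\item $K(x\mid a)=-\log\m(x\mid a)+O(1)$, with a constant independent of $x$ and $a$.
\end{enumerate}
\end{thm}

We first describe the idea. Suppose that $x$ asks for a program of length $\ell$ whenever $a$ lies in an open set $U$. As in the interval codes of Gilbert and Moore \cite{GM}, we would like to lay the requests end to end in $[0,1]$ and use dyadic subintervals as programs. Two things go wrong. The width $2^{-\ell}\mathbf 1_U(a)$ is not continuous in $a$, so the positions of later requests cannot be computed. Also, there is no continuous way to select one dyadic subinterval of a moving interval.

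For the first problem, we split $\mathbf 1_U$ into countably many continuous pieces, of which at most two are nonzero at any point. One piece then carries half of the width. For the second, we make no selection: \emph{every} dyadic subinterval of the right length becomes a program. The splitting is an effective form of the usual locally finite partition of unity on an open set.

\begin{lem}\label{lem:twostep}
Let $G=(G_s)_{s\in\N}$ be a nondecreasing sequence of nonnegative reals. Put $g_{-1}=0$ and
\[
g_s=\min\{1,\max\{0,2^sG_s-1\}\},\qquad\varphi_s(G)=g_s-g_{s-1}.
\]
Then $\varphi_s(G)\ge0$. If $G$ is identically zero, so are all the $\varphi_s(G)$. Otherwise $\sum_s\varphi_s(G)=1$ and $\varphi_s(G)\ge1/2$ for some $s$.
\end{lem}

\begin{proof}
The sequence $2^sG_s$ is nondecreasing, and hence so is $g_s$. If $G$ is not identically zero, then $2^sG_s\to\infty$, so there is a least $s$ with $g_s>0$. For this $s$ we have $2^{s+1}G_{s+1}\ge2\cdot2^sG_s>2$, so $g_{s+1}=1$. Therefore $\varphi_s(G)+\varphi_{s+1}(G)=1$ and the other terms vanish.
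\end{proof}

Let $(U_j)$ be an effectively open sequence. Define $G_{j,s}(a)$ to be the maximum of $0$ and the numbers $r-d(a,c)$, where $B(c,r)$ ranges over the basic balls enumerated into $U_j$ in $s$ steps. These functions are uniformly computable and nondecreasing in $s$, and
\begin{equation}\label{eq:G}
a\in U_j\iff G_{j,s}(a)>0\text{ for some }s.
\end{equation}

\begin{thm}[Kraft--Chaitin theorem for metric spaces]\label{thm:KC}
Let $(U_j)$ be an effectively open sequence in $\A$, and let $\ell_j\in\N$ and $x_j\in\words$ be computable sequences. From indices for these one can compute an index for a uniform prefix machine $(N_a)$ such that the following hold for every $a$.
\begin{enumerate}
\item Every pair in $N_a$ has the form $(p,x_j)$ with $|p|=\ell_j+3$.
\item If $\sum_{j:a\in U_j}2^{-\ell_j}\le1$, then for every $j$ with $a\in U_j$ there is a pair $(p,x_j)\in N_a$ with $|p|=\ell_j+3$.
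\end{enumerate}
\end{thm}

\begin{proof}
Take $G_{j,s}$ as in \eqref{eq:G}. For each $k=\langle j,s\rangle$ let
\[
w_k(a)=2^{-\ell_j}\varphi_s\bigl((G_{j,t}(a))_t\bigr),\qquad S_k(a)=\sum_{i<k}w_i(a).
\]
These functions are computable uniformly in $k$. For fixed $a$, the open intervals $I_k(a)=(S_k(a),S_{k+1}(a))$ are pairwise disjoint, and some may be empty. For a word $p$ let $J_p$ be the closed interval $[0.p,\ 0.p+2^{-|p|}]$. Put $(p,x)$ into $N_a$ if there is some $k=\langle j,s\rangle$ with
\[
x=x_j,\qquad|p|=\ell_j+3,\qquad J_p\subseteq I_k(a).
\]
The inclusion says that $S_k(a)<0.p$ and $0.p+2^{-|p|}<S_{k+1}(a)$, which is an effectively open condition on $a$. Property (1) holds by definition.

We check that $N_a$ is a prefix machine for every $a$. Suppose that $(p,x)$ and $(p',x')$ are in $N_a$ because of $k$ and $k'$, and that $p$ and $p'$ are comparable. Then $J_p$ meets $J_{p'}$, so $I_k(a)$ meets $I_{k'}(a)$, so $k=k'$. It follows that $x=x'$ and $|p|=|p'|$, and hence $p=p'$.

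Now assume the hypothesis of (2). By Lemma~\ref{lem:twostep},
\[
\sum_kw_k(a)=\sum_{j:a\in U_j}2^{-\ell_j}\le1,
\]
so every $I_k(a)$ lies in $(0,1)$. If $a\in U_j$, the same lemma gives some $k=\langle j,s\rangle$ for which $I_k(a)$ has length at least $2^{-\ell_j-1}=4\cdot2^{-(\ell_j+3)}$. Such an interval contains $J_p$ for some $p$ of length $\ell_j+3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coding}]
Let $(f_e)$ list the lower semicomputable functions. For each $e$, apply Theorem~\ref{thm:KC} to the requests indexed by pairs $(x,n)$, with open set $\{a:f_e(a,x)>2^{-n}\}$, length $n+1$, and word $x$. Call the result $(N^e_a)$, and let
\[
M_a=\{(0^e1p,x):e\in\N,\ (p,x)\in N^e_a\}.
\]
This is a uniform prefix machine.

Suppose that $\sum_yf_e(a,y)\le1$. For a word $x$ with $f_e(a,x)>0$, let $n_x$ be least with $2^{-n_x}<f_e(a,x)$. The requests for $x$ whose open sets contain $a$ have total weight
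\[
\sum_{n\ge n_x}2^{-n-1}=2^{-n_x}<f_e(a,x).
\]
So the hypothesis of Theorem~\ref{thm:KC}(2) holds at $a$. Moreover $n_x\ge1$, and minimality gives $n_x\le-\log f_e(a,x)+1$. Hence
\[
K(x\mid a)\le(e+1)+(n_x+4)\le-\log f_e(a,x)+e+6.
\]
This proves (1).

The function $2^{-K(x\mid a)}$ is lower semicomputable and is a semimeasure at every point. By (1) and Lemma~\ref{lem:sections}, $2^{-K(\cdot\mid a)}$ dominates every $E_a$-semimeasure up to a constant factor. In particular it dominates $2^{-K_N}$ for every $E_a$-machine $N$, which proves (2). Finally, (1) shows that $2^{-K(x\mid a)}$ has the maximality property defining $\m(x\mid a)$, which proves (3).
\end{proof}

The same method gives plain complexity together with its counting characterization.

\begin{prop}\label{prop:plain}
There is a uniform plain machine on $\A$ whose complexity $C(x\mid a)$ has the following property. For every effectively open family $(V_{n,x})$ there is a constant $c$ such that $C(x\mid a)\le n+c$ whenever $a\in V_{n,x}$ and $a\in V_{n,y}$ for at most $2^n$ words $y$. At each $a$, this machine is optimal among the plain machines $N\le_eE_a$.
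\end{prop}

\begin{proof}
For each $n$, apply Theorem~\ref{thm:KC} to the requests with open set $V_{n,x}$, length $n$, and word $x$. The $n$th machine uses only programs of length $n+3$, so the union over $n$ is a uniform plain machine. Combine these machines over an effective list of all the families, using prefixes $0^e1$ as before. For optimality, Lemma~\ref{lem:sections} gives a family such that $a\in V_{n,x}$ exactly when $x$ has an $N$-program of length $n$.
\end{proof}

\begin{rem}\label{rem:loss}
The classical Kraft--Chaitin theorem loses no bits, but here some loss is necessary. Let $\A$ be the boundary of a triangle with vertices $v_0,v_1,v_2$, and let $U_j$ be the complement of the closed side opposite $v_j$. Take $\ell_j=1$ and distinct words $x_j$. Each point lies in at most two of the $U_j$. Suppose that a uniform prefix machine gave $x_j$ a one-bit program at every point of $U_j$, and let $b_j$ be such a program at $v_j$. It remains a program for $x_j$ near $v_j$. On the open side joining $v_i$ to $v_j$, the words $x_i$ and $x_j$ receive the programs $0$ and $1$ in an order which is locally constant, and hence constant. So $b_0$, $b_1$, $b_2$ are three distinct bits, which is absurd.
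\end{rem}

\section{A characterization using Cauchy names}\label{sec:names}

We now allow the program to depend on the name. This turns out to give no advantage in the worst case.

\begin{thm}\label{thm:names}
With constants independent of $x$ and $a$,
\[
K(x\mid a)=\max_hK^h(x)+O(1)\qquad\text{and}\qquad C(x\mid a)=\max_hC^h(x)+O(1),
\]
where $h$ ranges over the Cauchy names of $a$.
\end{thm}

To find a name which gives no extra help in describing $x$, we pick one at random. The measure in the next lemma is due to Rute \cite[proof of Thm.~10.2]{Rute}.

\begin{lem}\label{lem:xi}
There are probability measures $\xi^a$ on $\N^\N$, for $a\in\A$, such that $\xi^a$-almost every $h$ is a Cauchy name of $a$, and such that $a\mapsto\xi^a(W)$ is lower semicomputable uniformly in the effectively open set $W\subseteq\N^\N$.
\end{lem}

\begin{proof}
Let $u_{i,n}(a)=2^{-n}\max\{0,2^{-i}-d(a,c_n)\}$. The sum $\sum_nu_{i,n}(a)$ is computable from $i$ and $a$, and it is positive because the $c_n$ are dense. Let $\xi^a$ be the product measure under which $h(i)=n$ has probability $u_{i,n}(a)/\sum_ku_{i,k}(a)$. Almost surely $d(a,c_{h(i)})<2^{-i}$ for all $i$. The measure of a finite union of cylinders is a computable function of $a$, and $\xi^a(W)$ is the supremum of a computable sequence of such functions.
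\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:names}]
One oracle algorithm enumerates $M_a$ from any Cauchy name $h$ of $a$. Therefore $K^h(x)\le K(x\mid a)+O(1)$ uniformly, and the same holds for $C$. In particular, both maxima exist.

For the other inequality, consider
\[
f(a,x)=\int2^{-K^h(x)}\,d\xi^a(h)=\sum_{n\in\N}2^{-n-1}\,\xi^a\{h:K^h(x)\le n\}.
\]
This function is lower semicomputable by Lemma~\ref{lem:xi}, and $\sum_xf(a,x)\le1$ for every $a$ by Kraft's inequality. Since almost every $h$ is a name of $a$, we have $f(a,x)\ge2^{-\max_hK^h(x)}$. Theorem~\ref{thm:coding}(1) now gives $K(x\mid a)\le\max_hK^h(x)+O(1)$.

For plain complexity, let $V_{0,x}=\varnothing$ and
\[
V_{n+1,x}=\bigl\{a:\xi^a\{h:C^h(x)<n\}>1/2\bigr\}.
\]
This family is effectively open. For each $h$, fewer than $2^n$ words satisfy $C^h(x)<n$. Integrating over $h$, we see that each $a$ lies in $V_{n+1,x}$ for fewer than $2^{n+1}$ words $x$. If $n=1+\max_hC^h(x)$, then $a\in V_{n+1,x}$, and Proposition~\ref{prop:plain} gives $C(x\mid a)\le n+O(1)$.
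\end{proof}

The name which attains the maximum may have to depend on $x$. To see this, we use the fixed point argument behind Levin's neutral measures \cite{Levin,DM}.

\begin{example}\label{ex:neutral}
Let $\A$ be the Hilbert cube $[0,1]^{\words}$, and let $S\subseteq\A$ be the compact convex set of semimeasures. The map
\[
a\mapsto\{\nu\in S:\nu(x)\ge2^{-K(x\mid a)}\text{ for all }x\}
\]
has nonempty convex values, and its graph is closed because $2^{-K(x\mid a)}$ is lower semicontinuous in $a$. By the Kakutani--Fan--Glicksberg theorem it has a fixed point $\mu\in S$, so that $K(x\mid\mu)\ge-\log\mu(x)$. Theorem~\ref{thm:coding}(1), applied to $f(a,x)=a(x)$, gives the reverse inequality up to a constant. Hence
\[
K(x\mid\mu)=-\log\mu(x)+O(1).
\]
Any name $h$ of $\mu$ computes words $x_n$ with $\mu(x_n)<2^{-n}$. For these words $K^h(x_n)=O(\log n)$, while $K(x_n\mid\mu)\ge n$.
\end{example}

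\section{The Levin--Schnorr theorem for points of a metric space}\label{sec:LS}

Let $a\mapsto P_a$ assign a probability measure on $\cantor$ to each point of $\A$, with $P_a[\sigma]$ computable from $a$ and $\sigma$. There are two main examples. If $P_a$ is the fair-coin measure, we are studying randomness relative to the point $a$. If $\A$ is the space of probability measures and $P_a=a$, then $\langle E_a\rangle$-randomness for $P_a$ is the standard notion of randomness for a noncomputable measure \cite{HR,DM}.

Criteria for randomness in terms of $\m(\sigma\mid P)$ are known \cite{Gacs,BGHRS}. The coding theorem turns them into statements about compression. We include the short proof, since this criterion fails for the oracles of the next section.

\begin{cor}\label{cor:LS}
A sequence $Z$ is $\langle E_a\rangle$-random for $P_a$ if and only if there is a constant $c$ such that
\[
K(Z\uh n\mid a)\ge-\log P_a[Z\uh n]-c\qquad\text{for all }n.
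\]
\end{cor}

\begin{proof}
The sets $\bigcup\{[\sigma]:2^{-K(\sigma\mid a)}>2^kP_a[\sigma]\}$ form an $E_a$-test for $P_a$. If there is no such constant $c$, then $Z$ lies in all of them.

Conversely, suppose that $Z\in\bigcap_kV_k$, where $(V_k)$ is an $E_a$-test for $P_a$ given by a set $W$. By Lemma~\ref{lem:sections} and \eqref{eq:G}, there are uniformly computable functions $G_{k,\sigma,s}\ge0$, nondecreasing in $s$, such that $(k,\sigma)\in W$ if and only if $G_{k,\sigma,s}(a)>0$ for some $s$. For $b\in\A$ and $Y\in\cantor$, apply Lemma~\ref{lem:twostep} to the sequence
\[
s\mapsto\max_{n\le s}G_{k,Y\uh n,s}(b).
\]
The $s$th term that results depends on $Y$ only through $Y\uh s$. Call it $\psi_k(b,Y\uh s)$. It is computable in all its arguments, and $\sum_s\psi_k(a,Y\uh s)=\mathbf 1_{V_k}(Y)$. The function
\[
f(b,\sigma)=\sum_{k\ge1}2^k\,P_b[\sigma]\,\psi_{2k}(b,\sigma)
\]
is lower semicomputable, and
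\[
\sum_\sigma f(a,\sigma)=\sum_{k\ge1}2^kP_a(V_{2k})\le1.
\]
For each $k\ge1$ there is an $n$ with $\psi_{2k}(a,Z\uh n)\ge1/2$, and then $f(a,Z\uh n)\ge2^{k-1}P_a[Z\uh n]$. If $P_a[Z\uh n]=0$, the required inequality fails at $n$, because $K(Z\uh n\mid a)$ is finite. Otherwise Theorem~\ref{thm:coding}(1) gives
\[
K(Z\uh n\mid a)\le-\log P_a[Z\uh n]-k+O(1).
\]
Since $k$ is arbitrary, no constant $c$ works.
\end{proof}

\section{Separating prefix complexity from a priori probability}\label{sec:separate}

We turn to arbitrary enumeration oracles. The next theorem answers the main part of (Q2).

\begin{thm}\label{thm:prescribe}
Let $Y\le_TX$. There is an $X$-c.e.\ set $E$ which has both an optimal machine and a maximal semimeasure, and for which
\[
K^{\langle E\rangle}=K^Y+O(1)\qquad\text{and}\qquad-\log\m^{\langle E\rangle}=K^X+O(1).
\]
The $\langle E\rangle$-random sequences are exactly those which are Martin-L\"of random relative to $X$.
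\end{thm}

The proof rests on a difference between the two notions. A set fails to be a prefix machine because of just \emph{two} of its elements, while a function may fail to be a semimeasure only because of many values together. We take as our oracle a slight perturbation of $\m^X$, adding a little mass whenever this makes some operator produce two conflicting programs. An operator which survives can tolerate any small addition of mass. It can then tolerate any two very small additions at once, and so we may run it on all very small additions without consulting $X$. Amalgamating two extensions in this way is the classical method for building quasi-minimal enumeration degrees \cite{Medvedev,SS}. What is added here is that the extensions are measured by their total mass.

The argument applies to any requirement on pairs. A \emph{conflict relation} is a c.e.\ set $\bot$ of unordered pairs of distinct numbers, and a set is \emph{$\bot$-free} if it includes none of these pairs. Prefix machines are the free sets of one conflict relation. The same is true of plain machines, prefix-stable machines, and monotone machines.

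\begin{lem}\label{lem:perturb}
Let $F$ be $X$-c.e. There is a semimeasure $\mu\ge\m^X/2$ such that $E=F\oplus L(\mu)$ has the following properties.
\begin{enumerate}
\item $E$ is $X$-c.e., and $\mu$ is a maximal $E$-semimeasure.
\item For every conflict relation $\bot$, each $\bot$-free set $A\le_eE$ is contained in a $\bot$-free set $B\le_eF$.
\end{enumerate}
\end{lem}

\begin{proof}
A \emph{weight} is a finitely supported function from words to nonnegative rationals. Write $\|\rho\|=\sum_x\rho(x)$. Fix an $X$-computable increasing sequence of finite sets $F_s$ with union $F$, and an $X$-computable nondecreasing sequence of weights $\nu_s$ with limit $\m^X$. List all pairs $(\Gamma_e,\bot_e)$ of an enumeration operator and a conflict relation, and let $\eta_e=2^{-e-2}$.

Let $G$ be a finite set and let $\tau$ and $\rho$ be weights. Say that $\rho$ \emph{spoils $e$ over $(G,\tau)$} if
\[
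\|\rho\|\le\eta_e\quad\text{and}\quad\Gamma_e\bigl(G\oplus L(\tau+\rho)\bigr)\text{ is not $\bot_e$-free.}
\]
This relation is c.e., and we fix an enumeration of it.

\emph{Construction.} Let $\mu_0=\nu_0/2$. At stage $s+1$, consider each $e\le s$ which has not yet acted. Suppose that the first $s$ steps of the enumeration show that some $\rho$ spoils $e$ over $(F_t,\mu_t)$ for some $t\le s$. Then let $\rho_e$ be the first such $\rho$, and say that $e$ \emph{acts}. Finally, put
\[
\mu_{s+1}=\nu_{s+1}/2+\sum\{\rho_e:e\text{ has acted by stage }s+1\}.
\]
The weights $\mu_s$ are nondecreasing and $X$-computable. Let $\mu$ be their limit.

\emph{Proof of (1).} Each $e$ acts at most once, so $\|\mu\|\le1/2+\sum_e\eta_e=1$. Also $\mu\ge\m^X/2$, and $L(\mu)=\bigcup_sL(\mu_s)$ is $X$-c.e. Hence $E$ is $X$-c.e. Every $E$-semimeasure is therefore lower semicomputable relative to $X$, and so is bounded by a multiple of $\m^X$, and hence of $\mu$.

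\emph{Proof of (2).} Suppose that $A=\Gamma_e(E)$ is $\bot_e$-free. If $e$ acted because of $(F_t,\mu_t)$, we would have $F\supseteq F_t$ and $\mu\ge\mu_t+\rho_e$, and by monotonicity $A$ would not be free. So $e$ never acts. It follows that
\begin{equation}\label{eq:nospoil}
\text{for every $s$, no weight spoils $e$ over $(F_s,\mu_s)$.}
\end{equation}
Choose $t$ with $\|\mu-\mu_t\|\le\eta_e/2$, and let
\[
B=\bigcup\bigl\{\Gamma_e\bigl(F\oplus L(\mu_t+\rho)\bigr):\rho\text{ is a weight and }\|\rho\|\le\eta_e/2\bigr\}.
\]
Since $\mu_t$ is a finite object, $B\le_eF$.

Each element of $A$ is produced from a finite part of $E$. It therefore belongs to $\Gamma_e(F\oplus L(\mu_s))$ for some $s\ge t$. The weight $\rho=\mu_s-\mu_t$ has $\|\rho\|\le\eta_e/2$, so this element is in $B$. Thus $A\subseteq B$.

Suppose that two elements of $B$ conflict, and that they arise from the weights $\rho$ and $\rho'$. Together they use only a finite part of $F$, which is contained in $F_s$ for some $s\ge t$. Since $\mu_s\ge\mu_t$, both elements belong to
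\[
\Gamma_e\bigl(F_s\oplus L(\mu_s+\rho+\rho')\bigr).
\]
But $\|\rho+\rho'\|\le\eta_e$, so this contradicts \eqref{eq:nospoil}. Hence $B$ is $\bot_e$-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prescribe}]
Apply Lemma~\ref{lem:perturb} with $F=\chi_Y$, which is $X$-c.e. The semimeasure $\mu$ is maximal for $E$, and it is within a constant factor of $\m^X$. The universal prefix machine with oracle $Y$ is an $E$-machine. Every $E$-machine $N$ is contained in a $Y$-c.e.\ prefix machine, so $K^Y\le K_N+O(1)$. This proves the two equalities.

Since $E$ is $X$-c.e., every $E$-test is a Martin-L\"of test relative to $X$. Conversely, suppose that $Z$ is not Martin-L\"of random relative to $X$. By the relativized Levin--Schnorr theorem, $2^n\mu(Z\uh n)$ is unbounded. So $Z$ lies in each of the sets $\bigcup\{[\sigma]:\mu(\sigma)>2^{k-|\sigma|}\}$, and these form an $E$-test.
\end{proof}

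\begin{cor}\label{cor:sigma2}
There is a $\Sigma^0_2$ set $E$ with an optimal machine and a maximal semimeasure such that the following hold.
\begin{enumerate}
\item $K^{\langle E\rangle}=K+O(1)$.
\item $K^{\langle E\rangle}$ is not bounded by any computable function of $\lceil-\log\m^{\langle E\rangle}\rceil$.
\item The $\langle E\rangle$-random sequences are exactly the $2$-random sequences.
\item Chaitin's $\Omega$ satisfies $K^{\langle E\rangle}(\Omega\uh n)\ge n-O(1)$, but is not $\langle E\rangle$-random.
\end{enumerate}
\end{cor}

\begin{proof}
Take $Y=\varnothing$ and $X=\varnothing'$ in Theorem~\ref{thm:prescribe}. Item (2) follows from Lemma~\ref{lem:jump}. Item (4) holds because $\Omega$ is Martin-L\"of random but not $2$-random.
\end{proof}

\begin{rem}
The continuous degrees and the $\Sigma^0_2$ enumeration degrees are all cototal \cite{cototal}. So Theorem~\ref{thm:coding}(2) cannot be extended from the continuous degrees to the cototal degrees. Also, Lemma~\ref{lem:perturb}(2) shows that the oracle of Corollary~\ref{cor:sigma2} gives no help to plain, prefix-stable, or monotone machines. The failure is thus not caused by our choice of prefix-free domains.
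\end{rem}

\section{Oracles with no optimal machine or no maximal semimeasure}\label{sec:existence}

It remains to treat (Q1) and the existence part of (Q2).

\begin{thm}\label{thm:existence}
There are enumeration oracles with each of the following behaviors.
\begin{enumerate}
\item There is neither an optimal machine nor a maximal semimeasure.
\item There is a maximal semimeasure but no optimal machine.
\item There is an optimal machine but no maximal semimeasure.
\end{enumerate}
\end{thm}

We combine Lemma~\ref{lem:perturb} with a standard finite extension construction of an upper bound for a chain (compare \cite{SS}). Call a set of pairs of words \emph{bad} if it is not a prefix machine. For a set $A$ of pairs $(x,q)$ with $q$ a positive rational, let $\nu_A(x)=\sup\{q:(x,q)\in A\}$, with $\sup\varnothing=0$. Call such a set \emph{bad} if $\sum_x\nu_A(x)>1$. In either sense, a set is bad if and only if some finite subset is bad, and badness of finite sets is decidable. Note that $L(\nu_A)\le_eA$ and $\nu_{L(\nu)}=\nu$.

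\begin{lem}\label{lem:chain}
Let $F_0\le_eF_1\le_e\cdots$. There is a set $E$, with $F_k\le_eE$ for all $k$, such that every $E$-machine is contained in an $F_k$-machine for some $k$, and every $E$-semimeasure is bounded by an $F_k$-semimeasure for some $k$.
\end{lem}

\begin{proof}
We define $E\subseteq\N\times\N$ by its columns $E_k$. List all pairs consisting of an enumeration operator and one of the two senses of ``bad.'' At stage $k$, let $\Gamma$ be the operator in the $k$th pair, and put
\[
H_k=\{(i,n):i<k\text{ and }n\in E_i\}\cup\{(i,n):i\ge k\}.
\]
If $\Gamma(H_k)$ is bad in the given sense, choose a finite $D_k\subseteq H_k$ such that $\Gamma(D_k)$ is bad. Otherwise let $D_k=\varnothing$. Then put
\[
E_k=F_k\cup\{n:(k,n)\in D_0\cup\dots\cup D_k\}.
\]
Each $E_k$ differs finitely from $F_k$, so $F_k\le_eE$ and $H_k\le_eF_k$. Also $D_k\subseteq E\subseteq H_k$. Consequently, if $\Gamma(E)$ is not bad, then $\Gamma(H_k)$ is not bad either. In that case $\Gamma(H_k)$ contains $\Gamma(E)$ and is enumeration reducible to $F_k$, as required.
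\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
(1) Apply Lemma~\ref{lem:chain} to $F_k=\chi_{\varnothing^{(k)}}$, and call the result $E^1$. An optimal $E^1$-machine $N$ would be contained in a $\varnothing^{(k)}$-c.e.\ prefix machine for some $k$. This would give
\[
K^{\varnothing^{(k)}}\le K_N+O(1)\le K^{\varnothing^{(k+1)}}+O(1),
\]
contrary to Lemma~\ref{lem:jump}. In the same way, a maximal $E^1$-semimeasure would give $\m^{\varnothing^{(k+1)}}=O(\m^{\varnothing^{(k)}})$ for some $k$, which is also impossible.

(2) Apply Lemma~\ref{lem:perturb} with $F=X=E^1$. The resulting oracle $E^2$ has a maximal semimeasure. An optimal $E^2$-machine would be contained in an $E^1$-machine. Since $E^1\le_eE^2$, the latter would be optimal for $E^1$, contrary to (1).

(3) Let $F_0=\varnothing$. Given a $\varnothing^{(k)}$-c.e.\ set $F_k$, obtain $F_{k+1}$ by applying Lemma~\ref{lem:perturb} with $F=F_k$ and $X=\varnothing^{(k+1)}$. By induction, every $F_k$-machine is contained in a c.e.\ prefix machine. Apply Lemma~\ref{lem:chain} to this chain, and call the result $E^3$. Every $E^3$-machine is contained in a c.e.\ prefix machine, so the ordinary universal machine is optimal for $E^3$. A maximal $E^3$-semimeasure would be bounded by an $F_k$-semimeasure for some $k$, and hence by a multiple of $\m^{\varnothing^{(k)}}$. But some $F_{k+1}$-semimeasure is at least $\m^{\varnothing^{(k+1)}}/2$. This again contradicts Lemma~\ref{lem:jump}.
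\end{proof}

In view of Theorem~\ref{thm:names}, one might instead define the complexity of $x$ given $E$ as the maximum of $K^h(x)$ over all functions $h$ with range $E$. This does not save the coding theorem. The first half of the next proof is the usual argument that generic sets are weak as enumeration oracles, and the second half is Barzdin's counting argument (see \cite{DH}).

\begin{prop}\label{prop:generic}
Let $E$ be $2$-generic. Then $\m$ is a maximal $E$-semimeasure, and $-\log\m(E\uh n)\ge n/2-O(1)$ for infinitely many $n$. However, $K^h(E\uh n)\le4\log n+O(1)$ for all $n\ge1$, uniformly over the functions $h$ with range $E$.
\end{prop}

\begin{proof}
Suppose that $L(\nu)=\Gamma(E)$ for a semimeasure $\nu$. The set of words $\tau$ such that $\Gamma(\{i:\tau(i)=1\})$ is bad is c.e., and it contains no initial segment of $E$. By genericity, some initial segment $\sigma$ of $E$ has no extension in it. Let $H$ be the set with characteristic sequence $\sigma111\ldots$. Then $\Gamma(H)$ is c.e., contains $\Gamma(E)$, and is not bad. So $\nu\le\nu_{\Gamma(H)}=O(\m)$.

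For every $k$, the words $\tau$ with $|\tau|\ge k$ and $K(\tau)\ge|\tau|/2$ form a dense $\Pi^0_1$ set. Since $E$ meets each of these sets, the lower bound follows. For the upper bound, describe $n$ and the number of elements of $E$ below $n$, and read $h$ until that many have appeared.
\end{proof}

\section{Closing comments and open questions}\label{sec:closing}

The proof of Theorem~\ref{thm:KC} uses the metric only to write the indicator of an open set as a sum of functions which can be approximated from both sides. Corollary~\ref{cor:sigma2} shows that with approximations from below alone, no computable loss in program length is enough. Several questions remain.

\begin{itemize}
\item Which enumeration degrees satisfy the coding theorem? The continuous degrees do, and some cototal degrees do not. How is this class related to the classes studied in \cite{GKMS}?

\item Does Theorem~\ref{thm:names} hold for monotone complexity? Our proof averages over names and then converts the average back into programs. The second step is not available for monotone machines.

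\item For which points $a$ is there a single name $h$ with $K(x\mid a)=K^h(x)+O(1)$ for all $x$? This holds if $E_a\equiv_e\chi_X$ for some $X$, and it fails in Example~\ref{ex:neutral}.

\item Can the hypothesis $Y\le_TX$ of Theorem~\ref{thm:prescribe} be weakened to the necessary condition $K^X\le K^Y+O(1)$?

\item What is the least number of extra bits needed in Theorem~\ref{thm:KC}? By Remark~\ref{rem:loss} it is one, two, or three.
\end{itemize}

\end{document}
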